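\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Ramsey numbers for complete bipartite interval minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ramsey numbers for interval minors were defined by Fox in 2013. We show that the two-colour Ramsey number of a $K_{k,k}$ interval minor is $\Theta(k^2)$, closing a polylogarithmic gap. For every fixed number $q\geqslant3$ of colours, we prove that it is $\Omega(k^q/\log^{2q-2}k)$ and $O(k^q/\log^{2q-4}k)$.
\end{abstract}

\section{Introduction}

The two parts of a bipartite graph will always be linearly ordered, and we call their elements \emph{rows} and \emph{columns}. A bipartite graph has $K_{k,k}$ as an \emph{interval minor} if there are disjoint intervals $I_1,\dots,I_k$ of rows and disjoint intervals $J_1,\dots,J_k$ of columns such that every rectangle $I_i\times J_j$ contains an edge. If there are no such intervals, the graph is \emph{$k$-free}. A $k$-free graph stays $k$-free when we delete edges or vertices, or contract an interval to one vertex. Let $r_q(k)$ be the least $N$ such that, in every colouring of the edges of $K_{N,N}$ with $q$ colours, some colour class has $K_{k,k}$ as an interval minor. We write $\log$ for the logarithm in base $2$.

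Marcus and Tardos \cite{MT} proved that a $k$-free graph with $N$ rows and $N$ columns has $O_k(N)$ edges. Fox \cite{FOX}, who introduced the notion of an interval minor, showed that such a graph can still be dense when $N$ is exponential in a power of $k$. So edge counts alone give no polynomial bound on $r_q(k)$. In the last section of the same paper, Fox raised the Ramsey problem for interval minors. A short partition argument gives $r_2(k)\leqslant k^2$; see also \cite[Theorem 2.1]{CFLS}. Lower bounds follow from work on ordered matchings, since a graph with a $K_{k,k}$ interval minor contains every ordered perfect matching between $k$ rows and $k$ columns. In this way, a result of Conlon, Fox, Lee and Sudakov \cite{CFLS} gives $r_2(k)=\Omega(k^2/(\log^2k\log\log k))$, and one of Balko, Jel\'{\i}nek and Valtr \cite{BJV} gives $r_2(k)=\Omega(k^2/\log^2k)$. For more colours, bounds of Balko and Grinerov\'a on matchings give $r_q(k)=k^{\Theta(q)}$; see the survey \cite{BALKO}. The corresponding problem for complete interval minors was studied in \cite{BCTT}.

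We determine the order of $r_2(k)$ by showing that the quadratic bound is tight. For fixed $q\geqslant3$, we determine $r_q(k)$ up to a factor $O(\log^2k)$. The exponent of $k$ is exactly $q$, but the partition bound $k^q$ is no longer tight. Both constructions use Fox's idea \cite{FOX} of destroying interval minors with random dyadic rectangles. The new difficulty is that rectangles chosen for different colours cross each other.

\section{$K_{k,k}$ as interval minor in two colours}

We begin with the standard upper bound.

\begin{lemma}\label{easy}
For all positive integers $q$ and $k$, we have $r_q(k)\leqslant k^q$.
\end{lemma}

\begin{proof}
This is clear for $q=1$. For $q\geqslant2$, cut each part of $K_{k^q,k^q}$ into $k$ equal intervals. If the class of colour $q$ is $k$-free, then this colour is missing between some row interval and some column interval. Apply induction to that pair.
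\end{proof}

Let $N$ be a power of $2$. A subinterval of $[N]=\{1,\dots,N\}$ is \emph{dyadic} if it has the form $\{a2^i+1,\dots,(a+1)2^i\}$. A \emph{tree} is a set of dyadic intervals which contains every dyadic interval that contains one of its members. Trees with $k$ members correspond to distinct binary trees with $k$ nodes, so there are at most $4^k$ of them. The next lemma is a variant of an observation in \cite[Section 3]{FOX}.

\begin{lemma}\label{trees}
Suppose that a bipartite graph with rows $[N]$ and columns $[N]$ is not $k$-free. Then there are trees $T$ and $U$, each with $k$ members, such that $I\times J$ contains an edge for all $I\in T$ and $J\in U$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_k$ be the row intervals of the minor, and let $D_i$ be the shortest dyadic interval containing $I_i$. Either $D_i=I_i$ is a single row, or $I_i$ contains the two central rows of $D_i$. Hence $D_1,\dots,D_k$ are distinct. The dyadic intervals containing some $I_i$ therefore form a tree with at least $k$ members. Remove minimal members until $k$ remain, and do the same for the columns.
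\end{proof}

\begin{example}\label{ex2}
Let $s$ be a large power of $2$, and put
$$N=s^4,\qquad t=1000,\qquad k=4ts^2,\qquad p=\frac1{2s},\qquad \rho=s^{-1/3}.$$
A dyadic interval is a \emph{strip} if its length is $s$, a \emph{band} if its length is $s^2$, and a \emph{middle interval} if its length is at least $2s$ and at most $s^2$. There are $s^2$ bands. Each contains $s$ strips and $s-1$ middle intervals, counting itself. A \emph{cell} is a product of two strips, and a \emph{block} is a product of two bands. We colour $K_{N,N}$ red and blue in three steps. All random choices are independent.
\begin{enumerate}
\item[(i)] For every row strip $x$ and every strip or middle interval $J$ of columns, choose a uniformly random colour $\chi(x,J)$. If $J$ is a middle interval, also \emph{mark} the pair $(x,J)$ with probability $p$. A cell $x\times y$ is \emph{covered} if $(x,J)$ is marked for some $J\supset y$. In that case paint it with $\chi(x,J)$, where $J$ is the longest such interval. Otherwise paint it with $\chi(x,y)$.
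\item[(ii)] For every row band $a$ and column strip $y$, label the pair $(a,y)$ red with probability $\rho$ and blue with probability $\rho$, and otherwise leave it unlabelled. If it is labelled, repaint the uncovered cells of $a\times y$ with the colour of the label.
\item[(iii)] Label every block at random in the same way. Repaint each labelled block entirely with the colour of its label.
\end{enumerate}
\end{example}

We shall prove that both colour classes are $k$-free \emph{with high probability}, that is, with probability tending to $1$ as $s\to\infty$.

A \emph{fine family} is a set of $ts$ strips. A \emph{coarse family} is a set of $ts^2$ middle intervals which contains every middle interval that contains one of its members. By a \emph{family} we mean one of these two kinds. There are at most $s^{3ts}$ fine families. A coarse family becomes a tree when we add the $s^2-1$ dyadic intervals longer than a band, so there are at most $4^{(t+1)s^2}$ coarse families.

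Every tree with $k$ members contains a family. Indeed, if it has fewer than $ts$ strips, then it has fewer than $2ts^2$ members of length at most $s$. It then has at least $k-2ts^2-s^2\geqslant ts^2$ middle intervals, and removing minimal ones leaves a coarse family.

Let $X$ be a family of row intervals and $Y$ a family of column intervals. We say that $(X,Y)$ is \emph{blocked} if $I\times J$ is entirely blue for some $I\in X$ and $J\in Y$. By Lemma \ref{trees}, the red graph is $k$-free if all such pairs are blocked. We first show that the repainting affects only a small part of any pair.

\begin{claim}\label{sparse}
The following hold with high probability.
\begin{enumerate}
\item[\rm(a)] For all families $X$ and $Y$, at most $|X||Y|/16$ of the rectangles $I\times J$ with $I\in X$ and $J\in Y$ lie in labelled blocks.
\item[\rm(b)] For all fine families $X$ and $Y$, at most $|X||Y|/16$ of the cells $x\times y$ with $x\in X$ and $y\in Y$ lie in a rectangle $a\times y$ with $(a,y)$ labelled.
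\end{enumerate}
\end{claim}

\begin{proof}
Regard the labels of step (ii), or those of step (iii), as an array. The probability that some $t\times t$ subarray has more than $t^2/16$ labelled entries is at most
$$s^{6t}\,2^{t^2}(2\rho)^{t^2/16}=o(1),$$
since $t^2/48>6t$. Suppose that there is no such subarray. A probability distribution with all weights at most $1/t$ is a convex combination of uniform distributions on sets of size $t$. So the labelled entries have measure at most $1/16$ under any product of two such distributions.

A band contains at most $s$ members of a family, and a family has at least $ts$ members. Hence the band containing a uniformly random member has a distribution of this kind. This gives (a). For (b), use the uniform distribution on $Y$ in the second coordinate.
\end{proof}

The next claim will show that the marks leave enough room for step (ii). Its proof is a recursion of the kind familiar from percolation on trees; compare Lyons \cite{LYONS}.

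\begin{claim}\label{perc}
Let $1/s\leqslant\lambda\leqslant1/4$ and let $Z$ be a set of strips. Suppose that every middle interval is \emph{closed} with probability at most $\lambda/4$, and every strip of $Z$ is \emph{active} with probability at least $\rho$, all independently. Then the probability that every active strip lies in a closed interval is at most $\lambda^{|Z|/s}$.
\end{claim}

\begin{proof}
For a strip or middle interval $J$, let $z(J)$ be the number of strips of $Z$ in $J$, and put $w(J)=z(J)/\sqrt{|J|}$. Note that $w(J)\leqslant\sqrt{|J|}/s\leqslant1$. Let $f(J)$ be the probability that every active strip in $J$ lies in a closed interval contained in $J$. We prove by induction that $f(J)\leqslant\lambda^{w(J)}$.

This is trivial for a strip outside $Z$. For a strip in $Z$, as $s$ is large,
$$f(J)\leqslant1-s^{-1/3}\leqslant1-s^{-1/2}\ln s\leqslant\lambda^{1/\sqrt s}.$$
Now let $J$ be a middle interval with halves $J'$ and $J''$, and put $u=\lambda^{w(J)}\in[\lambda,1]$. Since $w(J')+w(J'')=\sqrt2\,w(J)$, we have
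$$f(J)\leqslant\frac\lambda4+\Bigl(1-\frac\lambda4\Bigr)f(J')f(J'')\leqslant\frac\lambda4+\Bigl(1-\frac\lambda4\Bigr)u^{\sqrt2}.$$
The right side is convex in $u$. It equals $1$ at $u=1$, and it is less than $\lambda$ at $u=\lambda$ because $\lambda^{\sqrt2-1}<3/4$. So it is at most $u$, which completes the induction. For a band $J$ we have $w(J)=z(J)/s$, and the claim follows by multiplying over all bands.
\end{proof}

We now go through the four types of pairs.

\begin{claim}\label{same}
With high probability, every pair of coarse families and every pair of fine families is blocked.
\end{claim}

\begin{proof}
A coarse family has at least $ts$ bands among its members. The probability that some $ts$ row bands and $ts$ column bands span no block with a blue label is at most $s^{4ts}\exp(-\rho t^2s^2)=o(1)$. This deals with coarse families.

For fine families, condition on labels in steps (ii) and (iii) which satisfy Claim \ref{sparse}, and fix $X$ and $Y$. For $x\in X$, let $a$ be the band containing $x$. Let $Z_x$ be the set of those $y\in Y$ for which neither $(a,y)$ nor the block containing $x\times y$ is labelled. Then $\sum_x|Z_x|\geqslant7t^2s^2/8$.

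Apply Claim \ref{perc} to $Z_x$ with $\lambda=2/s$, calling $J$ closed if $(x,J)$ is marked, and $y$ active if $\chi(x,y)$ is blue. An active strip $y$ that lies in no closed interval gives a blue cell $x\times y$. The choices for different $x$ are independent. Hence the probability that some pair of fine families is not blocked is at most
$$s^{6ts}(2/s)^{7t^2s/8}=o(1).\qedhere$$
\end{proof}

\begin{claim}\label{fc}
With high probability, $(X,Y)$ is blocked whenever $X$ is fine and $Y$ is coarse.
\end{claim}

\begin{proof}
Condition on labels in step (iii) which satisfy Claim \ref{sparse}(a). Fix $X$, $Y$ and $x\in X$. For $J\in Y$, let $m(J)$ be the number of members of $Y$ contained in $J$. Among these members, consider the maximal ones $J'$ for which $(x,J')$ is marked. Let $g(J)$ be the probability that none of them has $\chi(x,J')$ blue. Then
$$g(J)=\frac p2+(1-p)\prod_{J'}g(J'),$$
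where the product is over the halves of $J$ that belong to $Y$. It follows by induction that $g(J)\leqslant(1-p/4)^{m(J)}$. Indeed, the number $v=(1-p/4)^{m(J)-1}$ is at least $1-ps/4=7/8$, and so $p/2+(1-p)v\leqslant(1-p/4)v$.

Suppose that $J'\in Y$ is maximal with $(x,J')$ marked, that $\chi(x,J')$ is blue, and that $x\times J'$ lies in an unlabelled block. Then $x\times J'$ is painted blue in step (i), and it is never repainted because its cells are covered. The sum of $m(b)$, over all $x\in X$ and all bands $b\in Y$ such that $x\times b$ lies in an unlabelled block, is at least $15t^2s^3/16$. The choices for different pairs $(x,b)$ are independent. So $(X,Y)$ fails to be blocked with probability at most
$$(1-p/4)^{15t^2s^3/16}\leqslant\exp(-t^2s^2/9).$$
There are at most $s^{3ts}4^{(t+1)s^2}$ pairs $(X,Y)$, and the claim follows.
\end{proof}

\begin{claim}\label{cf}
With high probability, $(X,Y)$ is blocked whenever $X$ is coarse and $Y$ is fine.
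\end{claim}

\begin{proof}
Again condition only on step (iii), and assume Claim \ref{sparse}(a). Given $Y$ and a row band $a$, let $Z_a$ be the set of $y\in Y$ such that $a\times y$ lies in an unlabelled block. Call $a$ \emph{usable} for $Y$ if $|Z_a|\geqslant ts/2$. By Claim \ref{sparse}(a), at least $7ts^2/8=875s^2$ members of $X$ lie in usable bands.

Say that a band of $X$ has \emph{depth} $j$ if the shortest members of $X$ in it have length $s^22^{-j}$. Then $0\leqslant j<\log s$, and the band contains fewer than $2^{j+1}$ members of $X$. Put
$$n_j=125s+64s^24^{-j}.$$
Since $\sum_{0\leqslant j<\log s}2^{j+1}n_j\leqslant506s^2$, there is a $j$ such that at least $n_j$ usable bands have depth $j$. There are only $s^2$ bands, so $j\geqslant4$. It is therefore enough to prove that the following holds with high probability. For every fine family $Y$, every $j$ with $4\leqslant j<\log s$, and every choice of $n_j$ dyadic intervals of length $s^22^{-j}$ in distinct usable bands, there are a chosen interval $I$ and a strip $y\in Y$ with $I\times y$ entirely blue.

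Fix $Y$, $j$ and such a choice, and let $I$ be the chosen interval in the band $a$. Call a middle interval $J$ closed if $(x,J)$ is marked for some strip $x\subset I$. This has probability at most $s2^{-j}p=2^{-j-1}$. Call $y\in Z_a$ active if $(a,y)$ has a blue label. If an active strip $y$ lies in no closed interval, then all cells of $I\times y$ are uncovered. They are painted blue in step (ii) and left alone in step (iii). By Claim \ref{perc} with $\lambda=2^{1-j}$, the probability that there is no such $y$ is at most $\lambda^{t/2}\leqslant2^{-250j}$. Different bands are independent, so the whole choice fails with probability at most $2^{-250jn_j}$.

The number of choices of the intervals is at most
$$\binom{s^22^j}{n_j}\leqslant\Bigl(\frac{es^22^j}{n_j}\Bigr)^{n_j}\leqslant2^{3jn_j}.$$
Moreover, $jn_j\geqslant30s\log s$. This follows from $n_j\geqslant125s$ if $j\geqslant\frac14\log s$, and from $n_j\geqslant s^{3/2}$ otherwise. Thus there are at most $s^{3ts}\leqslant2^{100jn_j}$ families $Y$. The total failure probability is at most $\sum_j2^{-147jn_j}=o(1)$.
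\end{proof}

Putting the claims together, we obtain our main result.

\begin{theorem}\label{two}
For all sufficiently large $k$, we have
$$10^{-9}k^2\leqslant r_2(k)\leqslant k^2.$$
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{easy}. Let $s$ be the largest power of $2$ with $4000s^2\leqslant k$. By Claims \ref{same}--\ref{cf}, the red graph of Example \ref{ex2} is $4000s^2$-free, and hence $k$-free, with high probability. The construction treats the two colours alike, so the same is true of the blue graph. Therefore $r_2(k)>s^4>(k/16000)^2$.
\end{proof}

\section{$K_{k,k}$ as interval minor in more colours}

In this section $q\geqslant2$ is fixed and $k$ is large. To improve on Lemma \ref{easy}, we show that a $k$-free graph must lose edges at every pair of scales, and that these losses add up.

\begin{lemma}\label{density}
Let $a$ and $b$ be positive integers with $ab\leqslant k$. Let $G$ be a $k$-free graph with at least $2^{a+2}k$ rows and at least $12\cdot2^bk$ columns. Then the proportion $z$ of row-column pairs that are not edges satisfies
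$$z\geqslant\frac{ab}{104k}.$$
\end{lemma}

\begin{proof}
Let $K$ be the power of $2$ with $4k\leqslant K<8k$, and put $R=2^{a-1}K$. By averaging over sets of $R$ rows, we may assume that the set of rows is $[R]$. A \emph{gap} of a column $y$ is a maximal dyadic interval containing no neighbour of $y$. The gaps of $y$ partition its non-neighbours.

Fix $0\leqslant i<a$ and a dyadic interval $W$ of length $2^iK$. Its $K$ dyadic subintervals of length $2^i$ will be called \emph{units}. Let $z_W(y)$ be the proportion of rows of $W$ that are not adjacent to $y$. Give a gap of length $2^{i+j}$, where $j\geqslant0$, the cost $j+2$, and give shorter gaps cost $0$. Let $c_W(y)$ be the total cost of the gaps of $y$ contained in $W$. Call $y$ \emph{cheap} if $z_W(y)\leqslant1/4$ and $c_W(y)\leqslant b$. We claim that at most half of the columns are cheap.

For each $j\geqslant0$, erase each dyadic subinterval of $W$ of length $2^{i+j}$ with probability $2^{-j-2}$, independently. A unit \emph{survives} if it lies in no erased interval. Call a column \emph{good} if at least $k$ units survive and the column has a neighbour in all of them. As $G$ is $k$-free, fewer than $k$ columns are good in every outcome.

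Let $y$ be cheap. Every unit without a neighbour of $y$ lies in a gap of positive cost, and this gap is contained in $W$ because $z_W(y)<1$. With probability at least $2^{-b}$, all these gaps are erased. Condition on this event. At least $3K/4$ units contain a neighbour of $y$. Such a unit lies in no gap, so it survives with probability at least $1-\sum_{j\geqslant0}2^{-j-2}=1/2$. The number of surviving units is thus at most $K$ and has mean at least $3K/8$. Hence it is at least $K/4\geqslant k$ with probability at least $1/6$. So $y$ is good with probability at least $2^{-b}/6$. It follows that fewer than $6\cdot2^bk$ columns are cheap, as claimed.

Consequently, the mean of $4z_W(y)+c_W(y)/b$ over all columns is at least $1/2$. Average this inequality over the $R/(2^iK)$ intervals $W$, and then sum over $i$. A gap of length $2^g$ contributes at most
$$\sum_{j\geqslant0}(j+2)\frac{2^{g-j}K}{R}=6K\,\frac{2^g}{R}$$
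to the sum of the averaged costs of its column. We obtain $4az+6Kz/b\geqslant a/2$. This gives $z\geqslant ab/(8ab+12K)\geqslant ab/(104k)$.
\end{proof}

\begin{lemma}\label{upper}
We have $r_q(k)=O(k^q/\log^{2q-4}k)$.
\end{lemma}

\begin{proof}
Put $b=\lfloor(\log k)/(2q)\rfloor$, $\delta=b^2/(104k)$ and $L=12\cdot2^bk$. We first prove the following statement for every $j\geqslant1$. If $G_1,\dots,G_j$ are $k$-free graphs on the same ordered parts, with at least $2k\delta^{1-j}$ rows and at least $kL^{j-1}$ columns, then some column has at least two non-neighbours in $G_1\cup\dots\cup G_j$.

For $j=1$, cut the rows into $k$ intervals of length at least $2$. Some column has no neighbour in one of them, since $G_1$ is $k$-free. For $j\geqslant2$, cut the columns into $L$ intervals of length at least $kL^{j-2}$, and contract these intervals in $G_j$. There are at least $2k/\delta\geqslant2^{b+2}k$ rows, so Lemma \ref{density} applies with $a=b$. It gives an interval $J$ such that at least $2k\delta^{2-j}$ rows have no neighbour in $J$ in the graph $G_j$. Now apply induction to $G_1,\dots,G_{j-1}$, restricted to these rows and to $J$.

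Let $M=\lceil2k\delta^{2-q}\rceil$ and $N=kM$, and suppose that $K_{N,N}$ has a $q$-colouring whose classes are all $k$-free. Cut the rows into $M$ intervals of length $k$. Let $G_c$ be the class of colour $c$ with these intervals contracted. The statement above, with $j=q-1$, applies to every set of $kL^{q-2}$ columns, and
$$kL^{q-2}=O(k^{q-1/2})=o(N).$$
So for at least $N/2$ columns $y$, there are two of the $M$ intervals $I$ such that $I\times\{y\}$ has only colour $q$. One interval occurs for at least $N/M=k$ columns. This gives a copy of $K_{k,k}$ in colour $q$, a contradiction. Hence $r_q(k)\leqslant kM$.
\end{proof}

\begin{example}\label{exq}
We take one graph of the kind used by Fox \cite{FOX} for each colour, and delete vertices until these graphs cover all remaining pairs. Let $N=2^n$ be the largest power of $2$ with
$$N\leqslant\frac{k^q}{24\cdot3^qq^{2q}\log^{2q-2}k}.$$
Note that $n+1\leqslant q\log k$. For each colour $c$, declare each product of two dyadic intervals of $[N]$ to be a \emph{$c$-hole} with probability $3/k$, independently. Let $G_c$ be the graph whose edges are the pairs lying in no $c$-hole. By Lemma \ref{trees}, the probability that some $G_c$ is not $k$-free is at most $q\,16^ke^{-3k}=o(1)$.

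A \emph{conflict} is a choice of one hole of each colour such that the chosen holes have a nonempty intersection $I\times J$. Its \emph{size} is $\min(|I|,|J|)$. One of the holes has row interval $I$, one has column interval $J$, and each of the other $2q-2$ sides is a dyadic interval containing $I$ or $J$, respectively. So at most $q^2(n+1)^{2q-2}$ possible conflicts have a given intersection. Also,
$$\sum_{I,J}\min(|I|,|J|)\leqslant N^2\sum_{i,j\geqslant0}2^{-\max(i,j)}=6N^2,$$
where $I$ and $J$ range over the dyadic intervals. The expected total size of the conflicts is therefore at most
$$6N^2q^2(n+1)^{2q-2}(3/k)^q\leqslant N/4.$$

By Markov's inequality, there is an outcome in which every $G_c$ is $k$-free and the total size is at most $N/2$. For each conflict, delete the rows in $I$ if $|I|\leqslant|J|$, and delete the columns in $J$ otherwise. At least $N/2$ rows and $N/2$ columns remain. Every remaining pair is an edge of some $G_c$, and we give it such a colour $c$. All colour classes are $k$-free, so $r_q(k)>N/2$.
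\end{example}

Lemma \ref{upper} and Example \ref{exq} together give the following bounds.

\begin{theorem}\label{many}
For every $q\geqslant2$ there are positive constants $c_q$ and $C_q$ such that, for all sufficiently large $k$,
$$c_q\,\frac{k^q}{\log^{2q-2}k}\leqslant r_q(k)\leqslant C_q\,\frac{k^q}{\log^{2q-4}k}.$$
\end{theorem}

In particular, $r_q(k)=o(k^q)$ for every $q\geqslant3$. For these $q$, a factor of order $\log^2k$ remains between our bounds. Theorem \ref{two} shows that the upper bound has the correct order when $q=2$, and we conjecture that it does for every $q$.

\end{document}
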